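\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Beyond the critical Trudinger-Moser energy]{Critical points of the Trudinger-Moser functional beyond the critical energy in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any bounded Lipschitz domain in $\R^N$, $N\ge2$, we prove that the Trudinger-Moser functional has two positive critical points at every energy slightly above the critical one. The proof rests on an asymptotic expansion for the energy of concentrating solutions, whose coefficient is the variance of the Liouville soliton. On the ball we make the expansion fully explicit, which answers a question of Mancini and Martinazzi. We also find the threshold nonlinearity for the existence of maximizers on general domains in every dimension.
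\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Om\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain, and let $\omega$ be the area of the unit sphere $\Sp\subset\R^N$. Put
\[
 q:=\frac{N}{N-1},\qquad \La:=N^{N-1}\omega,\qquad E(u):=\frac1\La\int_\Om|\na u|^Ndx .
\]
In this normalization, Moser's inequality \cite{Mo} is
\begin{equation}\label{TM}
 u\in W^{1,N}_0(\Om),\ E(u)\le1\implies\int_\Om e^{|u|^q}dx\le C|\Om|.
\end{equation}
Maximizers were found by Carleson and Chang \cite{CC} on balls, and by Flucher \cite{Fl} and Lin \cite{Lin} on general domains. See \cite{LS} for a recent approach by duality.

When the energy is prescribed above $1$, the integral in \eqref{TM} is unbounded. Our main question is whether it still has positive critical points. They are the solutions of
\begin{equation}\label{eq}
 -\Delta_Nu=\la f(u),\qquad 0<u\in W^{1,N}_0(\Om),\qquad \la>0,
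\end{equation}
where $\la$ is unknown, $E(u)$ is given, and $f=F'$ with
\begin{equation}\label{std}
 F(u)=e^{u^q}-1 .
\end{equation}

For $N=2$ much is known. Struwe \cite{St} found a local maximizer at each energy slightly above $1$, and a second solution at almost every such energy. Lamm, Robert and Struwe \cite{LRS} removed the exceptional set. Further existence results are in \cite{PMR,DMMT}, and in \cite{OSM} for singular weights. The blow-up analysis is in \cite{AD,Dr,DT}. On the disk, Malchiodi and Martinazzi \cite{MaM} proved that there is no solution of large energy. Mancini and Martinazzi \cite{MM} showed that $E(u)-1$ is positive and of order $\|u\|_\infty^{-4}$ as $\|u\|_\infty\to\infty$.

For $N\ge3$ the equation is quasilinear and degenerate. Solutions with prescribed $\la$ and their concentration were studied in \cite{A,AY}, and radial solutions of large height in \cite{AKG}. In \cite[Open problem 4]{MM} it is asked whether the energy expansion on the disk and its perturbed versions extend to the ball for $N>2$. Even the limit $E(u)\to1$ is stated there as a conjecture. We are not aware of a version of \cite{LRS} for $N\ge3$ either. Our first result provides it.

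\begin{thm}\label{thm:two}
Let $F$ be given by \eqref{std}. There is $E^*=E^*(\Om)>1$ such that, for every $E_0\in(1,E^*)$, the problem \eqref{eq} has at least two solutions with $E(u)=E_0$.
\end{thm}

The expansion behind this theorem holds for a class of nonlinearities.

\smallskip\noindent
\underline{Assumption (F)}. The function $f:[0,\infty)\to[0,\infty)$ is continuous, $f(0)=0$, and $F(u):=\int_0^uf$. For some $\sigma\in(1,2]$ and $b\in\R$, as $u\to\infty$,
\[
 F(u)=(1+o(1))e^{u^q},\qquad f(u)=qu^{q-1}F(u)\bigl[1+(b+o(1))u^{-\sigma q}\bigr].
\]

For $\sigma=2$ this implies $F(u)=e^{u^q}[1-(b+o(1))u^{-q}]$. The case \eqref{std} has $\sigma=2$ and $b=0$. The relevant constants are
\[
 s_1:=\sum_{k=1}^{N-1}\frac1k,\qquad s_2:=\sum_{k=1}^{N-1}\frac1{k^2},\qquad b_N:=\frac N2s_2 .
\]
For a solution $u$ we write $\mu:=\max u$ and $T:=\mu^q$, and we set
\[
 \Theta(T):=(N-1)\bigl(b_NT^{-2}-bT^{-\sigma}\bigr).
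\]

\begin{thm}\label{thm:exp}
Assume {\rm(F)}. Let $(u_j,\la_j)$ solve \eqref{eq}, with $\mu_j\to\infty$ and $\limsup E(u_j)<2$. Then there are balls $B_j\subset\Om$, centered at maximum points of $u_j$ and of radius $O(e^{-cT_j})$ for some $c>0$, such that
\begin{equation}\label{main exp}
 E(u_j)=1+\Theta(T_j)+o(T_j^{-\sigma})+\frac{\la_j}\La\int_{\Om\setminus B_j}u_jf(u_j)dx .
\end{equation}
\end{thm}

The last term is non-negative. Hence for \eqref{std}, concentration always costs strictly more than the critical energy. On the unit ball $\B$ we can evaluate that term, and no bound on the energy has to be assumed.

\begin{thm}\label{thm:ball}
Let $\Om=\B$. Assume {\rm(F)}, $f>0$ on $(0,\infty)$, and $uf(u)=(A+o(1))u^\nu$ as $u\to+0$ for some $A>0$ and $\nu>1$. Then the solutions of \eqref{eq} satisfy, as $\mu\to\infty$,
\begin{equation}\label{ball exp}
 E(u)=1+\Theta(T)+\frac{A\,\Gamma(\nu+1)}{q\,e^{s_1}}\,T^{-1-\nu/N}+o\bigl(T^{-\sigma}+T^{-1-\nu/N}\bigr).
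\end{equation}
In the case \eqref{std}, there is $E^\sharp\in(1,\infty)$ such that the number of solutions with $E(u)=E_0$ is at least one for $E_0\in(0,1]\cup\{E^\sharp\}$, at least two for $E_0\in(1,E^\sharp)$, and zero for $E_0>E^\sharp$.
\end{thm}

This answers the question in \cite{MM}. For \eqref{std} we have $A=\nu=q$, so
\[
 E(u)-1=\begin{cases}(1+2/e+o(1))\,\mu^{-4}&(N=2),\\[2pt]
 \bigl(\Gamma(q+1)e^{-s_1}+o(1)\bigr)\,\mu^{-q^2}&(N\ge3).\end{cases}
\]
In the plane, the peak and the region where $u$ is small contribute at the same order. Expansions of that precision go back to \cite{DT,T}. For $N\ge3$ the region where $u$ is small dominates, and the exponent is $q^2$ instead of the $2q$ that the planar formula suggests.

The expansion also decides the existence of maximizers for
\[
 \cS(F):=\sup\Bigl\{\int_\Om F(|u|)dx\Bigm|u\in W^{1,N}_0(\Om),\ E(u)\le1\Bigr\}.
\]
To separate the growth at infinity from the behavior at moderate values, define for $L>0$
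\[
 \chi_L(u):=\min(1,u/L)^{2N},\qquad f_L:=\chi_Lf,\qquad F_L(u):=\int_0^uf_L .
\]
Since $F-F_L$ is constant on $[L,\infty)$, the function $f_L$ satisfies (F) with the same $\sigma$ and $b$.

\begin{thm}\label{thm:thres}
Assume {\rm(F)}. Let $b_*:=b_N$ if $\sigma=2$, and $b_*:=0$ if $\sigma<2$.
\begin{enumerate}
\item If $b<b_*$, then $\cS(F)$ is attained, and so is $\cS(F_L)$ for every $L>0$.
\item If $b>b_*$, then $\cS(F_L)$ is not attained for any sufficiently large $L$.
\end{enumerate}
\end{thm}

Thus the threshold growth is $e^{u^q}(1-b_Nu^{-q})$, whatever the domain. For $N=2$, sharp conditions of this kind were obtained by Thizy \cite{T} on smooth domains, and to one more order by Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS} on the disk. Planar $L^p$ perturbations are treated in \cite{CJLZ}. We do not decide the borderline case $b=b_*$.

Our strategy comes from \cite{IMNS}, where it was applied to radial maximizers in the plane. There a concentrating function is cut at an intermediate radius, so that the central part and the tail both have subcritical energy. The central part is compared with a soliton in the logarithmic coordinate, and everything is expanded in terms of the height. A cut-off at a large level forces all candidates for a maximizer to concentrate.

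We apply this splitting to critical points. Rearrangement is not available for them, and two further steps are needed. First, we show that the solution is radial on the cutting sphere up to an exponentially small error. The estimate is modeled on the decay of angular energy in the necks of harmonic maps, cf.~\cite{QT}. It needs no linearization of $\Delta_N$. Second, the Pohozaev identity on that sphere expresses the central energy as
\[
 \langle u\rangle\,\bigl\langle qF(u)/f(u)\bigr\rangle^{N-1},
\]
up to an exponentially small error, where $\langle\cdot\rangle$ is the average with weight $f(u)$. For \eqref{std} this is essentially $\langle u\rangle\langle u^{-1/(N-1)}\rangle^{N-1}$, which exceeds $1$ by Jensen's inequality. The excess is a variance, so the soliton alone determines it. None of the higher order correctors used in \cite{MM,T} is required. The min-max part of Theorem \ref{thm:two} follows Struwe's monotonicity method \cite{St}.

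Section \ref{s:not} fixes notation. Section \ref{s:red} reduces Theorems \ref{thm:two}, \ref{thm:exp} and \ref{thm:thres} to one lemma on the central part, which is proved in Section \ref{s:exp}. Section \ref{s:ball} treats the ball. The integrals of the soliton are computed in Appendix \ref{app}.

\section{Notation}\label{s:not}
Functions in $W^{1,N}_0(\Om)$ are extended by zero, and so are $f$ and $F$ on $(-\infty,0)$. We put $\chi_0:=1$, so that $f_0=f$. We usually drop the index $j$ of a sequence. The letters $C,c$ denote positive constants independent of $j$. We fix
\[
 \eta:=\frac1{32N},\qquad M:=\omega(Nq)^{N-1}=q^{N-1}\La .
\]
Weak solutions of \eqref{eq} belong to $C(\overline\Om)\cap C^{1,\alpha}_{loc}(\Om)$ by standard regularity theory, see \cite{Se,To}. A non-trivial, non-negative weak solution is positive by the strong maximum principle.

Since $\chi_L$ is non-decreasing, $F_L\le\chi_LF$. Assumption (F) gives the following, uniformly in $L\ge0$. If $v$ is large and $0\le u\le v$, then
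\begin{equation}\label{f1}
 f_L(u)+v^{q-1}F_L(u)\le Ce^{u^q-v^q}f_L(v).
\end{equation}
Moreover, locally uniformly in $U\in\R$,
\begin{equation}\label{f2}
 f_L\bigl(v+U/(qv^{q-1})\bigr)/f_L(v)\to e^U\qquad(v\to\infty).
\end{equation}

Let $x\in\Om$ and $d=\dist(x,\partial\Om)$. As $\Om$ is Lipschitz, $|B(x,2d)\setminus\Om|\ge cd^N$. The Poincar\'e and trace inequalities on $B(x,2d)$ then give, for $u\in W^{1,N}_0(\Om)$,
\begin{equation}\label{bdry}
 d^{-N}\int_{B(x,d)}|u|+d^{1-N}\int_{\partial B(x,d)}|u|\le CE(u)^{1/N}.
\end{equation}
We also use the improvement of \eqref{TM} due to Lions \cite{Li}, in the form proved in \cite{CCH}. If $E(v_j)\le1$ and $v_j\rightharpoonup v$ weakly in $W_0^{1,N}(\Om)$, then
\begin{equation}\label{lions}
 \sup_j\int_\Om e^{\beta|v_j|^q}dx<\infty\qquad\text{for all }\beta<(1-E(v))^{-1/(N-1)}.
\end{equation}
Finally, fix a ball $B(x_0,R)\subset\Om$. Moser's functions
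\[
 m_t(x):=t^{-1/N}\min\bigl(t,\,N\log_+(R/|x-x_0|)\bigr)\qquad(t\ge1)
\]
satisfy $E(m_t)=1$, and $m_t^q=t$ on a ball of volume $|B(x_0,R)|e^{-t}$.

\section{Reduction to the central energy}\label{s:red}
The following lemma is proved in Section \ref{s:exp}.

\begin{lem}\label{lem:core}
Assume {\rm(F)}. Let $L_j\ge0$, and let $(u_j,\la_j)$ solve \eqref{eq} with $f_{L_j}$ in place of $f$. Suppose that $\mu_j\to\infty$ and that either
\begin{itemize}
\item[(I)] $\limsup E(u_j)<2$, or
\item[(II)] $\Om=\B$, $L_j=0$ and $u_j$ is radial.
\end{itemize}
Then for large $j$ there is a ball $B=B_j\subset\Om$ of radius $O(e^{-cT})$, centered at a maximum point of $u$, such that $u\le(1-\eta)\mu$ on $\partial B$, and
\begin{gather}
 \la\mu\int_Bf_L(u)\to\La,\qquad \la\int_Buf_L(u)\to\La,\qquad \la\int_BF_L(u)\le\frac CT,\label{core0}\\
 \frac\la\La\int_Buf_L(u)\le1+\Theta(T)+o(T^{-\sigma}).\label{core1}
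\end{gather}
If $L_j=0$, then \eqref{core1} holds with equality.
\end{lem}

Testing the equation with $u$ gives $\La E(u)=\la\int_\Om uf_L(u)$. Hence Theorem \ref{thm:exp} follows from the case $L_j=0$. The next lemma says that the tail is subcritical.

\begin{lem}\label{lem:tail}
In Lemma \ref{lem:core}, suppose that $\limsup E(u_j)<1+\eta$. Then $\int_{\Om\setminus B}e^{ru^q}dx$ is bounded for some $r>1$.
\end{lem}
\begin{proof}
The function $\psi:=(u-(1-\eta)\mu)_+1_B$ belongs to $W^{1,N}_0(\Om)$. Testing the equation with it and using \eqref{core0}, we get
\[
 \La E(\psi)=\la\int_B\psi f_L(u)\ge\eta\La-o(1).
\]
Thus $E(u-\psi)=E(u)-E(\psi)$ stays below a constant less than $1$. Since $u-\psi=u$ outside $B$, the claim follows from \eqref{TM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thres}]
Any non-negative maximizer of $\int F(u)$ under a constraint $E(u)\le E_0$ has $\int F(u)>0$, and hence $\int uf(u)>0$. So its Lagrange multiplier is positive, it solves \eqref{eq}, and $E(u)=E_0$.

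(1) Take $E_j\nearrow1$. By \eqref{TM} and compactness, there is a maximizer $u_j\ge0$ under the constraint $E\le E_j$, and $\int F(u_j)\to\cS(F)$. If $\mu_j\to\infty$ along a subsequence, then \eqref{main exp} and $b<b_*$ give $E_j>1$ for large $j$, which is absurd. So $u_j$ is bounded in $L^\infty$, and a weak limit attains $\cS(F)$. The same argument applies to $F_L$.

(2) Suppose that $L_j\to\infty$ and that $u_j\ge0$ attains $\cS(F_{L_j})$, so $E(u_j)=1$. Letting $t\to\infty$ in $m_t$ shows that $\cS(F_L)\ge|B(x_0,R)|$ for all $L$. Since $F_L(u)\le L^{-2N}u^{2N}F(u)$, we must have $\mu_j\to\infty$. The same bound and Lemma \ref{lem:tail} give $\int_{\Om\setminus B}F_L(u)\to0$. Hence $\int_BF_L(u)\ge c$, and \eqref{core0} yields $\la\le C/T$.

Using \eqref{core0} and Lemma \ref{lem:tail} again, we obtain $\la\int_\Om f_L(u)\le C/\mu$. Testing the equation with $\min(u,s)$ gives $E(\min(u,s))\le Cs/\mu$ for $s>0$. Then \eqref{TM} implies
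\[
 |\{u>s\}|\le C\exp(-cs\mu^{q-1}).
\]
So $\|u\|_{L^p}\le C_pT^{-1/N}$ for every $p<\infty$. By H\"older's inequality and Lemma \ref{lem:tail},
\[
 \la\int_{\Om\setminus B}uf_L(u)\le\frac CT\int_{\Om\setminus B}u^{2N}\,uf(u)\le CT^{-3}.
\]
Adding \eqref{core1}, we get $1=E(u)\le1+\Theta(T)+o(T^{-\sigma})$. This is false for large $j$, because $b>b_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $F$ be as in \eqref{std}, and put $\|v\|:=E(v)^{1/N}$ and
\[
 J_\beta(v):=\int_\Om\bigl(e^{\beta v_+^q}-1\bigr)dx .
\]
This functional is $C^1$ on $W^{1,N}_0(\Om)$. Suppose $v$ is a critical point of $J_\beta$ on the unit sphere with $J_\beta(v)>0$. Then $u=\beta^{1/q}v$ solves \eqref{eq}, with $E(u)=\beta^{N-1}$ and $\int F(u)=J_\beta(v)$.

\emph{Step 1. Compactness at $\beta=1$.} By Theorem \ref{thm:thres}, $\cS(F_1)$ is attained. Since $F_1<F$ on $(0,\infty)$, we get $\cS(F_1)<\cS(F)$.

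Let $v_j\rightharpoonup v$ be a maximizing sequence for $J_1$ on the unit ball. The function $F-F_1$ is bounded, continuous and zero at $0$. So $v=0$ would imply $\cS(F)\le\cS(F_1)$, and therefore $v\ne0$. Then \eqref{lions} gives $J_1(v)=\cS(F)$. Hence $\|v\|=1$ and the convergence is strong. In particular, the set $K$ of maximizers is compact, and its elements are non-negative.

\emph{Step 2. A local maximizer.} Cover $K$ by finitely many small balls centered at bounded functions. By \eqref{TM}, if $\rho>0$ is small, then $\int e^{4|v|^q}$ is bounded on the weakly compact set
\[
 \cN:=\{v\mid\|v\|\le1,\ \dist(v,K)\le\rho\}.
\]
Thus $J_\beta$ is weakly continuous on $\cN$ for $\beta\le2$, and $J_\beta\to J_1$ uniformly on $\cN$ as $\beta\to1$. By Step 1, there are $S'<\cS(F)$ and $\delta\in(0,1)$ such that
\begin{equation}\label{gap}
 1\le\beta\le1+\delta,\ \ v\in\cN,\ \ \dist(v,K)=\rho\implies J_\beta(v)\le S'.
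\end{equation}
A maximizer of $J_\beta$ on $\cN$ has $J_\beta\ge\cS(F)$, so it is a local maximizer on the unit ball. It lies on the unit sphere, and it gives the first solution. It remains to find a solution with $E(u)=\beta^{N-1}$ and $\int F(u)\le S'$.

\emph{Step 3. Almost every $\beta$.} Fix $v_0\in K$. Join it to $m_1$ by the normalized segment, and continue along $m_t$, $t\ge1$. On this curve $J_1\ge c_0$ for some $c_0>0$. Choose $e_0\in(0,1)$ such that
\begin{equation}\label{e0}
 E(v)\le e_0\implies J_2(v)<c_0 .
\end{equation}
Decrease $\delta$ so that $(1+\delta)^{N-1}<1+\min(\eta,e_0)$. Then also $1+\delta<(1-e_0)^{-1/(N-1)}$.

Fix $\beta_0\in(1,1+\delta)$. Take $v_1=m_t$ with $t$ so large that $J_{\beta_0}(v_1)>\sup_\cN J_2$. For $\beta\in(\beta_0,1+\delta)$, let
\[
 c_\beta:=\sup_\gamma\min_{v\in\gamma}J_\beta(v),
\]
where $\gamma$ ranges over the paths from $v_0$ to $v_1$ on the unit sphere. By \eqref{gap}, $c_0\le c_\beta\le S'$, while $J_\beta\ge\cS(F)$ at both end points. As $c_\beta$ is non-decreasing, it is differentiable at almost every $\beta$. Fix such a $\beta$.

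Let $\beta_j:=\beta-\e_j$ with $\e_j\searrow0$. There are paths $\gamma_j$ and a constant $C_1\ge1$ such that
\[
 J_\beta\ge J_{\beta_j}\ge c_\beta-C_1\e_j\quad\text{on }\gamma_j .
\]
Let $Y_j:=\{v\in\gamma_j\mid J_\beta(v)\le c_\beta+\e_j\}$. Since $J_\beta$ is convex in $\beta$,
\begin{equation}\label{ent}
 v\in Y_j\implies\int_\Om v_+^qe^{\beta_jv_+^q}dx\le\frac{J_\beta(v)-J_{\beta_j}(v)}{\e_j}\le C_1+1 .
\end{equation}

We claim that there are unit vectors $\tilde v_j$ with $\dist(\tilde v_j,Y_j)\to0$ at which the derivative of $J_\beta$ along the sphere tends to $0$. Apply the quantitative deformation lemma \cite[Lemma 2.3]{W} to $-J_\beta(v/\|v\|)$ around the set $Y_j$, with level width $C_1\e_j$ and distance $\sqrt{\e_j}$. If the claim failed, then for some large $j$ we would obtain a deformation with the following properties. It does not decrease $J_\beta$, it fixes $v_0$ and $v_1$, and it lifts $Y_j$ above $c_\beta$. After normalization it would turn $\gamma_j$ into a path with $\min J_\beta>c_\beta$, a contradiction.

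Pass to a subsequence with $\tilde v_j\rightharpoonup v$. Then $v$ is also the weak limit of some $v_j\in Y_j$. By \eqref{ent}, $e^{\beta_j(v_j)_+^q}$ is uniformly integrable. So $J_\beta(v)=c_\beta\ge c_0$, and $E(v)>e_0$ by \eqref{e0}. Now \eqref{lions} applies to $\tilde v_j$ with an exponent larger than $\beta$. Hence $J'_\beta(\tilde v_j)\to J'_\beta(v)$ strongly, and the Lagrange multipliers have a positive limit. So $\Delta_N\tilde v_j$ converges strongly in the dual space, and $\tilde v_j\to v$ strongly. Thus $v$ is a critical point at the level $c_\beta$.

\emph{Step 4. Every $\beta$.} Let $\beta\in(1,1+\delta)$. By Step 3, there are solutions $(u_j,\la_j)$ with
\[
 E(u_j)\to\beta^{N-1},\qquad c_0\le\int F(u_j)\le S',\qquad u_j\rightharpoonup u_\infty .
\]
Suppose that $\mu_j\to\infty$ along a subsequence. By \eqref{main exp},
\begin{equation}\label{excess}
 \frac{\la_j}\La\int_{\Om\setminus B_j}u_jf(u_j)\to\beta^{N-1}-1>0 .
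\end{equation}
The integral is bounded by Lemma \ref{lem:tail}, so $\la_j\ge c$. Then $\int_\Om u_jf(u_j)$ is bounded and $F(u_j)$ is uniformly integrable. Hence $\int F(u_\infty)\ge c_0$.

On the other hand, test the equation with $\min(u_j,s)$ for fixed $s>0$. By \eqref{core0} and \eqref{excess},
\[
 \limsup_jE(\min(u_j,s))\le\beta^{N-1}-1<e_0 .
\]
Letting $s\to\infty$ gives $E(u_\infty)\le e_0$, which contradicts \eqref{e0}.

Therefore $u_j$ is bounded in $L^\infty$. Since $uf(u)\ge F(u)$, the multipliers $\la_j$ are bounded too. So a subsequence converges strongly to a solution with $E(u)=\beta^{N-1}$ and $\int F(u)\le S'$. The theorem follows with $E^*=(1+\delta)^{N-1}$.
\end{proof}

\section{Expansion of the central energy}\label{s:exp}
In this section we prove Lemma \ref{lem:core}.

\subsection{Soliton approximation}
For a point $\xi\in\Om$ at which $u$ is large, define $r(\xi)>0$ and $U^\xi$ by
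\[
 q^{N-1}r(\xi)^N\la\,u(\xi)f_L(u(\xi))=1,\qquad
 U^\xi(y):=qu(\xi)^{q-1}\bigl[u(\xi+r(\xi)y)-u(\xi)\bigr].
\]
With $x=\xi+r(\xi)y$ and $h^\xi(y):=f_L(u(x))/f_L(u(\xi))$, we have
\begin{equation}\label{scal}
 -\Delta_NU^\xi=h^\xi,\qquad \frac\la\La\,uf_L(u)\,dx=\frac1M\frac u{u(\xi)}h^\xi\,dy .
\end{equation}
By Chen and Li \cite{CL} for $N=2$ and Esposito \cite{Es} in general, every solution of $-\Delta_NU=e^U$ on $\R^N$ with $e^U\in L^1$ is obtained from the soliton
\[
 U_0(y):=-N\log(1+c_N|y|^q),\qquad c_N^{N-1}:=N^{-N}q^{1-N},
\]
by a translation and a dilation $U_0(ly)+N\log l$. In particular $\int e^U=M$.

\begin{lem}\label{lem:sol}
In case {\rm(I)}, suppose that $u_j(\xi_j)\to\infty$, and that $U^{\xi_j}\le C_2$ on balls $\{|y|<R_j\}$ with $R_j\to\infty$. Then along a subsequence, $U^{\xi_j}$ converges in $C^1_{loc}(\R^N)$ to one of the above solutions, and
\[
 \lim_{R\to\infty}\lim_{j\to\infty}\frac\la\La\int_{B(\xi_j,Rr(\xi_j))}uf_L(u)\,dx=1 .
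\]
\end{lem}
\begin{proof}
Let $d_j:=\dist(\xi_j,\partial\Om)/r(\xi_j)$. By \eqref{f1} and \eqref{f2}, $0\le h^\xi\le C$ for $|y|<R_j$. Harnack's inequality \cite{Se}, applied to $C_2-U^\xi$, gives $U^\xi\ge-C(1+R^q)$ on $\{|y|<R/2\}$ whenever $R\le\min(d_j,R_j)$.

If $d_j$ were bounded along a subsequence, then $u\ge u(\xi_j)/2$ for $|y|<d_j/2$, contrary to \eqref{bdry}. So $d_j\to\infty$ and $U^\xi$ is locally bounded. By \cite{To} and \eqref{f2}, a subsequence converges in $C^1_{loc}$ to a solution of $-\Delta_NU=e^U$. Fatou's lemma and \eqref{scal} give $e^U\in L^1$. The last claim follows from \eqref{scal} and $\int e^U=M$.
\end{proof}

From now on the origin is a maximum point of $u$, and $U:=U^0$, $h:=h^0$, $r_0:=r(0)$. Then
\[
 u=\mu\Bigl(1+\frac U{qT}\Bigr),\qquad -qT\le U\le0=U(0),\qquad 0\le h\le C .
\]
In both cases $U\to U_0$ in $C^1_{loc}(\R^N)$. In case (I) this follows from Lemma \ref{lem:sol}. In case (II) the radial equation gives $|\na U|\le C|y|^{q-1}$, so the rescaled balls exhaust $\R^N$. Any limit is then the radial solution with $U(0)=0$.

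The primitive of $h$ with respect to $U$ is
\[
 \cF:=q\mu^{q-1}F_L(u)/f_L(\mu).
\]
By \eqref{f1}, $h+\cF\le Ce^{u^q-T}$. Convexity gives $T-u^q\ge(u/\mu)^{q-1}|U|$. Since $q^{N-1}\ge2$, we can fix $\theta$ with $1/q<\theta<(3/4)^{q-1}$. Then
\begin{equation}\label{W}
 W:=(1+|U|^3)e^{u^q-T}\le\begin{cases}Ce^{\theta U}&(u\ge3\mu/4),\\ Ce^{-T/5}&(u\le3\mu/4).\end{cases}
\end{equation}

\subsection{Decay along the neck}
Write $y=e^\tau\vartheta$ with $\vartheta\in\Sp$. From here on, $\na$ is the gradient on the cylinder $\R\times\Sp$, and $e_\tau$ is the unit vector along its axis. Put $\mathcal A(X):=|X|^{N-2}X$. By conformal invariance,
\[
 -\operatorname{div}\mathcal A(\na U)=g:=e^{N\tau}h .
\]
Define the flux $\Phi$ and the corresponding slope $P$ by
\[
 \Phi(\tau):=\int_{|y|<e^\tau}h\,dy=-\int_\Sp\mathcal A(\na U)\cdot e_\tau\,d\vartheta=:\omega P(\tau)^{N-1}.
\]
The function $P$ is non-decreasing, and $\lim_{\tau\to\infty}\lim_jP(\tau)=Nq$. Fix $\kappa\in(N/\theta,Nq)$. We shall work in the range $\tau\le4\eta T$, where $e^{N\tau}\le e^{T/8}$.

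\begin{lem}\label{lem:neck}
For large $j$, the ball $\{|y|\le e^{4\eta T}\}$ lies in the rescaled domain, and
\begin{equation}\label{decay}
 \int_{e^\tau<|y|<e^{2\eta T}}W\,dy\le Ce^{-c\tau}\qquad(0\le\tau\le2\eta T).
\end{equation}
Moreover, there is $\tau_m\in[\eta T,\eta T+1]$ such that on the sphere $\tau=\tau_m$,
\begin{equation}\label{mid}
 \|\na U+Pe_\tau\|_{L^N(\Sp)}+\int_\Sp e^{N\tau}W\,d\vartheta\le Ce^{-cT},\qquad u\le(1-\eta)\mu .
\end{equation}
\end{lem}

\begin{proof}
In case (II) we have $\na U=-Pe_\tau$, so $U\le-\kappa\tau+C$ for $\tau\ge0$. Then \eqref{W} gives $e^{N\tau}W\le Ce^{-c\tau}$, as long as $0\le\tau\le4\eta T$ and $y$ is in the domain. On that range it follows that $P\le Nq+o(1)$, so $U\ge-(1/8+o(1))qT$. Thus the boundary value $-qT$ is not reached. All claims follow with $\tau_m=\eta T$, because $\kappa/q>1$.

We turn to case (I). Let $\bar U(\tau)$ be the mean of $U$ on $\Sp$, and put
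\[
 Z:=U-\bar U,\qquad z(\tau):=\|\na Z(\tau,\cdot)\|_{L^N(\Sp)} .
\]

\emph{Step 1. Distance to the boundary.} We have $\iint|\na U|^N=q^NT\La E(u)\le2q^NT\La$. For $0\le\tau\le4\eta T$, H\"older's inequality gives
\[
 |\bar U(\tau)-\bar U(0)|\le2^{1/N}(4N\eta)^{1/q}qT\le qT/2 .
\]
So the means of $u$ on these spheres exceed $\mu/3$. By \eqref{bdry}, none of them has radius $\dist(0,\partial\Om)$. This proves the first claim.

\emph{Step 2. Rough bounds on the source.} We claim that
\begin{equation}\label{rough}
 g\le C\quad(\tau\le4\eta T),\qquad \Phi(4\eta T)\le C .
\end{equation}
Where $u\le3\mu/4$, both bounds follow from \eqref{W}. Where $u\ge3\mu/4$, the second follows from \eqref{scal}.

For the first we use the selection of points from \cite{Dr}. Let $\xi$ maximize $|x|^Nf_L(u(x))$ on $\{u\ge3\mu/4\}$. Suppose that $g$ is unbounded on this set along a subsequence. Then $|\xi|/r(\xi)\to\infty$. Since $h\le C$, also $|\xi|/r_0\to\infty$. At each point of $B(\xi,|\xi|/2)$, either $u\le u(\xi)$ or $f_L(u)\le2^Nf_L(u(\xi))$. By \eqref{f1}, $u^q\le u(\xi)^q+C$ on this ball, and so $U^\xi\le C$ there. Thus Lemma \ref{lem:sol} applies at both $0$ and $\xi$, on disjoint balls. This gives $\limsup E(u_j)\ge2$, a contradiction.

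\emph{Step 3. The non-radial part.} For vectors $X,Y$ we have
\begin{equation}\label{mono}
\begin{split}
 (\mathcal A(X+Y)-\mathcal A(X))\cdot Y&\ge c(|X|+|Y|)^{N-2}|Y|^2,\\
 |\mathcal A(X+Y)-\mathcal A(X)|&\le C(|X|+|Y|)^{N-2}|Y| .
\end{split}
\end{equation}
Let
\[
 D(\tau):=\int_\Sp\bigl(|\bar U'|^{N-2}|\na Z|^2+|\na Z|^N\bigr)d\vartheta ,
\]
so that $z^N\le D$ and $\int D\,d\tau\le CT$.

Let $\varphi(\tau)\ge0$ be bounded and Lipschitz, and zero for $\tau\ge4\eta T$. Test the equation with $\varphi Z$. This is allowed, since $Z$ and $\na Z$ are $O(e^\tau)$ as $\tau\to-\infty$. As $Z$ has zero mean on each sphere, $\mathcal A(\na\bar U)$ can be subtracted:
\[
 \iint\bigl(\mathcal A(\na U)-\mathcal A(\na\bar U)\bigr)\cdot(\varphi\na Z+\varphi'Ze_\tau)=\iint\varphi gZ .
\]
Note that $\bar U'$ is constant on each sphere. So \eqref{mono}, Poincar\'e's inequality in $L^2(\Sp)$ and $L^N(\Sp)$, and Young's inequality give
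\[
 \int\varphi D\,d\tau\le C_0\int|\varphi'|D\,d\tau+C\iint\varphi g^q ,
\]
where $C_0$ depends only on $N$.

Let $I$ be an interval with $\sup I+1\le\tau'\le4\eta T$. Take $\e:=1/(2C_0)$ and
\[
 \varphi(\tau)=e^{-\e\dist(\tau,I)}\min\bigl(1,(\tau'-\tau)_+\bigr).
\]
The derivative of the exponential factor is absorbed on the left. Using also $g\le C$, we obtain
\begin{equation}\label{SV}
 \int_Iz^Nd\tau\le CTe^{-\e(\tau'-\sup I)}+C\int_{-\infty}^{\tau'}e^{-\e\dist(\tau,I)}\int_\Sp g\,d\vartheta\,d\tau .
\end{equation}
The choice $I=(-\infty,3\eta T]$ and $\tau'=4\eta T$, together with \eqref{rough}, gives
\begin{equation}\label{zN}
 \int_{-\infty}^{3\eta T}z^Nd\tau\le C .
\end{equation}

\emph{Step 4. The radial part.} By the definition of $P$ and \eqref{mono},
\[
 c(|\bar U'|+P)^{N-2}|\bar U'+P|\le|\mathcal A(\bar U')+P^{N-1}|\le C(|\bar U'|+z)^{N-2}z .
\]
If $z\le|\bar U'|+P$, this yields
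\begin{equation}\label{slope}
 |\bar U'+P|\le Cz .
\end{equation}
Otherwise \eqref{slope} is trivial.

Take $\kappa'\in(\kappa,Nq)$. There is a fixed $\tau_0$ such that $P\ge\kappa'$ for $\tau\ge\tau_0$ and large $j$. By \eqref{zN}, \eqref{slope} and H\"older's inequality,
\begin{equation}\label{Ubar}
 \bar U(\tau)\le-\kappa'\tau+C\tau^{1/q}+C\le-\kappa\tau+C\qquad(0\le\tau\le3\eta T).
\end{equation}
By \eqref{rough}, \eqref{zN} and \eqref{slope}, $\na U$ is bounded in $L^N$ on each cylinder $[\tau,\tau+1]\times\Sp$ in this range. Trudinger's inequality on that cylinder gives $\iint e^{\theta U}\le Ce^{\theta\bar U(\tau)}$. Since $\theta\kappa>N$, the bounds \eqref{W} and \eqref{Ubar} imply \eqref{decay}.

Finally, apply \eqref{SV} with $I=[\eta T,\eta T+1]$ and $\tau'=2\eta T$. By \eqref{rough} and \eqref{decay}, the right side is $O(e^{-cT})$. So there is $\tau_m\in I$ at which both $z$ and $\int_\Sp e^{N\tau}W$ are $O(e^{-cT})$. With \eqref{slope}, this is the first part of \eqref{mid}. Since $W^{1,N}(\Sp)\subset L^\infty(\Sp)$, on that sphere we have $U\le\bar U+Cz\le-\kappa\eta T+C$. This gives the second part, because $\kappa/q>1$.
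\end{proof}

\subsection{The main expansion}
Let $B$ be the ball $\{|y|<e^{\tau_m}\}$, viewed in either variable. Its radius in $x$ is $O(e^{-3\eta T})$, since the ball $\{|y|\le e^{4\eta T}\}$ lies in the domain. Put
\[
 \Phi_m:=\Phi(\tau_m),\qquad P_m:=P(\tau_m),\qquad \langle U^k\rangle:=\Phi_m^{-1}\int_BU^kh\,dy .
\]
By \eqref{decay}, the convergence $U\to U_0$, and Appendix \ref{app},
\begin{equation}\label{mom}
 \Phi_m\to M,\qquad\langle U\rangle\to-Ns_1,\qquad\langle U^2\rangle-\langle U\rangle^2\to N^2s_2,\qquad\langle|U|^3\rangle\le C .
\end{equation}
Undoing the scaling, we have
\begin{equation}\label{undo}
\begin{gathered}
 \frac{\la\mu}\La\int_Bf_L(u)\,dx=\frac{\Phi_m}M,\qquad
 \la\int_BF_L(u)\,dx=\frac1{q^NT}\int_B\cF\,dy,\\
 \frac\la\La\int_Buf_L(u)\,dx=\Bigl(\frac{P_m}{Nq}\Bigr)^{N-1}\Bigl(1+\frac{\langle U\rangle}{qT}\Bigr).
\end{gathered}
\end{equation}
This proves \eqref{core0}.

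To find $P_m$ we use the Pohozaev identity, which holds for $C^1$ weak solutions by \cite{DMS}:
\[
 N\int_B\cF\,dy=\int_\Sp\Bigl(|\na U|^{N-2}U_\tau^2-\frac1N|\na U|^N+e^{N\tau}\cF\Bigr)\Big|_{\tau=\tau_m}d\vartheta .
\]
By \eqref{mid}, the right side equals $P_m\Phi_m/q+O(e^{-cT})$. Hence
\begin{equation}\label{Poh}
 \frac{P_m}{Nq}=\frac1{\Phi_m}\int_B\cF\,dy+O(e^{-cT}).
\end{equation}

Where $u\ge3\mu/4$, the bound $F_L\le\chi_LF$ and Assumption (F) give
\begin{align*}
 \frac\cF h&\le\Bigl(\frac u\mu\Bigr)^{1-q}\bigl[1-(b+o(1))u^{-\sigma q}\bigr]\\
 &=1-\frac U{NT}+\frac{U^2}{2NT^2}-\frac b{T^\sigma}+(1+|U|^3)\,o(T^{-\sigma}),
\end{align*}
with equality if $L=0$. By \eqref{W}, the rest of $B$ contributes $O(e^{-cT})$ to the integrals of $\cF$ and of $(1+|U|^3)h$. Thus
\begin{equation}\label{Pm}
 \frac{P_m}{Nq}\le1-\frac{\langle U\rangle}{NT}+\frac{\langle U^2\rangle}{2NT^2}-\frac b{T^\sigma}+o(T^{-\sigma}).
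\end{equation}

Insert this into the last formula of \eqref{undo} and take the logarithm. The terms of order $T^{-1}$ cancel, since $(N-1)/N=1/q$. The coefficient of $-\langle U\rangle^2T^{-2}$ is $\frac1{2qN}+\frac1{2q^2}=\frac1{2q}$. Therefore
\[
 \log\Bigl(\frac\la\La\int_Buf_L(u)\,dx\Bigr)\le\frac{\langle U^2\rangle-\langle U\rangle^2}{2qT^2}-\frac{(N-1)b}{T^\sigma}+o(T^{-\sigma}).
\]
By \eqref{mom} and $N^2s_2/(2q)=(N-1)b_N$, this is \eqref{core1}. For $L=0$, each of these inequalities is an equality. The proof of Lemma \ref{lem:core} is complete.

\section{The case of the ball}\label{s:ball}
Here we prove Theorem \ref{thm:ball}. Since $f>0$ on $(0,\infty)$, every solution of \eqref{eq} on $\B$ is radial, by Kesavan and Pacella \cite{KP}. Take any sequence of solutions with $\mu\to\infty$. Case (II) of Lemma \ref{lem:core} applies, so it remains to evaluate the tail.

By \eqref{Pm}, which is now an equality, and \eqref{mom},
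\[
 P_m=Nq\bigl(1+s_1/T+o(1/T)\bigr).
\]
For $0\le\tau\le\tau_m$, the derivative of $U+P_m\tau$ is $P_m-P(\tau)$, which is $O(e^{-c\tau})$ by \eqref{decay}. Also $U_0+Nq\tau\to-N\log c_N$ as $\tau\to\infty$. Hence
\[
 U(\tau_m)=-P_m\tau_m-N\log c_N+o(1).
\]
So the tangent line to $U$ at $\tau_m$ reaches the boundary value $-qT$ at a point $\tau_*$ with
\begin{equation}\label{taustar}
 N\tau_*=T-s_1-(N-1)\log c_N+o(1).
\end{equation}

Now let $t:=-N\log|x|=-N\log r_0-N\tau$ and $w(t):=u(x)$. Let $t_m$ and $t_*$ correspond to $\tau_m$ and $\tau_*$. Note that $t_m\to\infty$. The equation becomes
\begin{equation}\label{ode}
 -\frac d{dt}\dot w^{N-1}=N^{-N}\la f(w)e^{-t},\qquad w(0)=0,\qquad\dot w(\infty)=0 .
\end{equation}
The definition of $r_0$, the relation $r_0^{-N}=e^{t_*+N\tau_*}$, and \eqref{taustar} give
\begin{equation}\label{lam}
 N^{-N}\la=\frac{1+o(1)}{q\,e^{s_1}T}\,e^{t_*}.
\end{equation}

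Put $a:=\mu^{1-q}=T^{-1/N}$ and $a_m:=\dot w(t_m)=aP_m/(Nq)=(1+o(1))a$. Since $w$ is concave,
\[
 0\le w(t)\le a_m(t-t_*)\le w(t_m)\le(1-\eta)\mu\qquad(0\le t\le t_m).
\]
In particular $t_*\le0$, and on this interval
\begin{equation}\label{sub}
 w^q\le((1-\eta)\mu)^{q-1}a_m(t-t_*)\le(1-c)(t-t_*).
\end{equation}
By \eqref{lam} and \eqref{sub}, the right side of \eqref{ode} is at most $Ca^Ne^{-ct}$ there. Integrating from $t$ to $t_m$ gives
\[
 0\le\dot w(t)-a_m\le Ca^2e^{-ct}.
\]
A second integration gives $a_m(t_m-t_*)=w(t_m)\le a_mt_m+Ca^2$. Hence $t_*\to0$, and $w(t)=(1+o(1))at$ uniformly on $(0,t_m]$.

By \eqref{sub}, $a^{-\nu}wf(w)e^{-t}\le Ct^\nu e^{-ct}$ on $(0,t_m]$. So dominated convergence yields
\[
 \frac\la\La\int_{\B\setminus B}uf(u)\,dx=N^{-N}\la\int_0^{t_m}wf(w)e^{-t}dt
 =\frac{A\,\Gamma(\nu+1)+o(1)}{q\,e^{s_1}}\,T^{-1-\nu/N}.
\]
Adding \eqref{core1}, with equality, we obtain \eqref{ball exp}.

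Finally, let $F$ be as in \eqref{std}. For each $\mu>0$, consider the radial problem $-\Delta_Nu=f(u)$, $u(0)=\mu$. It has a unique solution as long as $u>0$, since $f$ is positive and smooth on $(0,\infty)$. The flux $r^{N-1}|u'|^{N-1}$ is positive and increasing, so $u$ reaches $0$ at a finite radius with non-zero slope. Rescaling that radius to $1$ does not change the energy. Thus \eqref{eq} has exactly one solution of height $\mu$, and its energy $E_\mu$ is continuous in $\mu$.

Integrate \eqref{ode} against $\dot w$ and against $1$, and use $qF(w)\le wf(w)$. This gives
\[
 \dot w(0)=\frac{q\int_0^\infty F(w)e^{-t}dt}{\int_0^\infty f(w)e^{-t}dt}\le\mu .
\]
Hence $E_\mu=\int_0^\infty\dot w^Ndt\le\mu\,\dot w(0)^{N-1}\le\mu^N$, which tends to $0$ as $\mu\to0$. By \eqref{ball exp}, $E_\mu$ tends to $1$ from above as $\mu\to\infty$. So $E^\sharp:=\max_\mu E_\mu$ exists and exceeds $1$. The count of solutions follows from the intermediate value theorem.

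\appendix
\section{Moments of the soliton}\label{app}
Put $\varsigma:=e^{U_0/N}=(1+c_N|y|^q)^{-1}\in(0,1]$. Since $|\B|c_N^{1-N}=M$, the image of the measure $e^{U_0}dy$ under $y\mapsto\varsigma$ is $M(N-1)(1-\varsigma)^{N-2}d\varsigma$. Thus, for $\zeta>-1$,
\[
 \frac1M\int_{\R^N}e^{\zeta U_0/N}e^{U_0}dy=(N-1)\int_0^1\varsigma^\zeta(1-\varsigma)^{N-2}d\varsigma=\prod_{k=1}^{N-1}\frac k{k+\zeta}.
\]
Differentiating the logarithm once and twice at $\zeta=0$ shows that $U_0$ has mean $-Ns_1$ and variance $N^2s_2$ under the probability measure $M^{-1}e^{U_0}dy$.

\end{document}
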